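\documentclass[10pt,a4paper,envcountsame]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\OPT}{\mathrm{OPT}}

\title{A Tight Logarithmic Bound for Buy-at-Bulk $k$-Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $O(\log k)$-approximation algorithm for the buy-at-bulk
$k$-Steiner tree problem, with costs and lengths on both edges and vertices.
This improves on the ratio $O(\log^3 n)$ of Khani and Salavatipour, which was
proved for edge costs. With vertex costs, our ratio is optimal up to a constant
factor unless $\mathrm{P}=\mathrm{NP}$. The same algorithm approximates the
shallow-light $k$-Steiner tree problem within $O(\log k)$ in both cost and
depth. The previous cost factor for logarithmic depth was $O(\log^2 n)$. Our
proof uses a detour argument in which one terminal borrows the path of
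another. We apply it to a
fractional solution and combine it with a potential function that weights the
profit of a group of terminals by the fractional value of its head.
\end{abstract}

\section{Introduction}

A new network rarely reaches all of its potential customers. An operator who
lays fibre in a region is typically asked to connect a certain number of sites,
and may decide which ones. The decision involves two kinds of expense. Opening a
trench or installing a switch has a fixed price, however many customers share
it, while every customer adds a further expense that grows with the length of
her route. The first kind favors long shared routes and the second favors direct
ones. Choosing the customers and choosing their routes therefore cannot be
separated.

Hajiaghayi, Kortsarz, and Salavatipour~\cite{HKS} studied two models of this
situation. In both we are given an undirected graph on $n$ vertices with
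unrelated \emph{costs} and \emph{lengths}, a root, a set of terminals, and a
number~$k$. The task is to connect $k$ of the terminals to the root. In the
\emph{buy-at-bulk $k$-Steiner tree} problem, we minimize the cost of the tree
plus the sum of the distances of the $k$ terminals from the root. In the
\emph{shallow-light $k$-Steiner tree} problem, we minimize the cost subject to a
bound on each of these distances. An \emph{$(\alpha,\beta)$-approximation} for
the latter may exceed the optimal cost by a factor $\alpha$ and the distance
bound by a factor~$\beta$.

Both problems are well understood if the lengths are dropped. With edge costs we
obtain the $k$-MST problem, which has a $2$-approximation~\cite{Garg}. With
vertex costs an $O(\log n)$-approximation is known~\cite{MR,KSS}. Logarithmic
bounds are also known if we keep the lengths but require all $h$ terminals to be
connected. Marathe et al.\,\cite{Marathe} gave an
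$(O(\log h),O(\log h))$-approximation for shallow-light trees, and Meyerson et
al.\,\cite{MMP} gave an $O(\log h)$-approximation for buy-at-bulk trees. The
latter bound also holds relative to the natural linear program~\cite{CKN} and
for vertex costs~\cite{CHKS}. Very recently, Gholami and Hajiaghayi~\cite{GH}
extended it to arbitrary terminal pairs, all of which must be served.

When lengths and the choice of terminals are combined, the known bounds are much
weaker. For edge costs, Hajiaghayi et al.\,\cite{HKS} obtained the ratio
$O(\log^4 n)$ for buy-at-bulk $k$-Steiner trees and an
$(O(\log^4 n),O(\log^2 n))$-approximation for shallow-light $k$-Steiner trees.
Khani and Salavatipour~\cite{KS} improved these bounds to $O(\log^3 n)$ and
$(O(\log^2 n),O(\log n))$, respectively. Later work used hop-constrained tree
embeddings~\cite{HHZ,Filtser,Benefits}. In this way Filtser~\cite{Filtser}
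reduced the cost factor for hop-constrained $k$-Steiner trees to
$O(\log n\log k)$, with the hop bound violated by $O(\log^3 n)$. The rounding
algorithms for the case of all terminals do not close the gap either. The
standard way to apply them is to sort the terminals into classes of similar
fractional value and to keep one class, and this loses an extra logarithmic
factor (cf.\,\cite{CHKS}). It has thus remained open whether the freedom to
choose $k$ terminals is compatible with a single logarithm.

\subsection*{Our Contribution}

We show that it is, even with costs on the vertices and with $k$ in place
of~$n$. Our main result is a deterministic $O(\log k)$-approximation for the
buy-at-bulk $k$-Steiner tree problem. Since vertex costs can encode set cover,
this settles the approximability of the problem with vertex costs up to a
constant factor. For the shallow-light problem we obtain an
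$(O(\log k),O(\log k))$-approximation, and more generally an
$(O(b\log k),O(\log_b k))$-approximation for every integer $2\le b\le k$. For
edge costs alone our results improve the bounds above, but we do not prove a
matching lower bound.

Our detour argument resembles one that Disser, Feldmann, Klimm, and
Mihal\'ak~\cite{DFKM}, extending Christodoulou et al.\,\cite{CCLPS}, used to
bound the price of stability of undirected network design games. A player
follows her path in the optimum until it meets the path of a second player,
walks that path \emph{backwards} to the second player's terminal, and borrows
her route from there. The players are ordered so that the optimum is not charged
too often for these detours, and the resulting bounds are combined with an
inequality for a potential function. We use a similar detour with a fractional
solution in place of the optimum. The terminals are ordered by their fractional
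value, so that borrowing a route never moves a group of terminals to a head of
smaller value. Our potential function is designed such that these moves can only
increase it, apart from their price. This is what avoids the classes of similar
value.

Several other ingredients are known. Charging a greedy choice to disjoint balls
is the standard analysis of online Steiner trees~\cite{AA}, and Charikar et
al.\,\cite{CNS} combined it with an order by priority. Merging several groups at
an expensive vertex goes back to Klein and Ravi~\cite{KR}. Discarding bad paths
of a fractional solution is due to Lin and Vitter~\cite{LV}. Rounding up large
values to gain slack on the small ones is familiar from covering
problems~\cite{KRS}. Lemma~\ref{lem:full} below treats the case of all terminals
and is essentially known~\cite{CKN,CHKS,GH}; we include a short proof. The main
new step is Lemma~\ref{lem:potential}.

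\section{Problem Definition and Preliminaries}

Let $G=(V,E)$ be an undirected graph with a rational \emph{cost} $c_v\ge0$ for
every vertex and a rational \emph{length} $\ell_e\ge0$ for every edge. We are
given a root $r\in V$, a set $R\subseteq V\setminus\{r\}$ of terminals, and an
integer $2\le k\le|R|$. For a vertex set or a walk $U$, we write $c(U)$ for the
total cost of its vertices, each counted once. The length of a walk $P$ is
denoted by $\ell(P)$, and the distance of a vertex $v$ from $r$ in the induced
subgraph $G[U]$ by~$d_U(v)$.

A \emph{solution} is a pair $(U,K)$ with $K\subseteq R$, $|K|=k$, and
$K\cup\{r\}\subseteq U\subseteq V$, such that $d_U(t)$ is finite for all
$t\in K$. A shortest-path tree of $G[U]$ turns a solution into a tree.
\begin{itemize}
\item The \emph{buy-at-bulk} problem asks to minimize
$c(U)+\sum_{t\in K}d_U(t)$.
\item The \emph{shallow-light} problem, for a given bound $D$, asks to minimize
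$c(U)$ subject to $d_U(t)\le D$ for all $t\in K$.
\end{itemize}
We assume that the instance is feasible and denote its optimal value by $\OPT$.
The unrooted shallow-light problem, in which the diameter is bounded, reduces to
the rooted one by trying all roots, at the loss of a factor $2$ in the diameter.

This model includes edge costs and vertex lengths. We first replace the root and
each terminal by a new leaf, attached to it with cost and length zero. We then
put the cost of each edge on a new vertex that subdivides it, and add half of
the length of each vertex to every incident edge. In particular, we may assume
that the root and the terminals have cost zero. Whether $\OPT=0$ is decided by a
shortest-path computation on the vertices of cost zero, so we also assume
$\OPT>0$.

A \emph{fractional routing} with \emph{budget} $B>0$ consists of a set
$S\subseteq R$, capacities $x_v\ge0$ with $\sum_v c_vx_v\le B$, and, for each
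$t\in S$, a \emph{value} $y_t\in(0,1]$, a \emph{length bound} $L_t\ge0$, and an
explicit list $\mathcal P_t$ of $t$-$r$ paths with positive weights $f_t(P)$.
We require, for all $t\in S$, $v\in V$, and $P\in\mathcal P_t$, that
\[
 \sum_{Q\in\mathcal P_t}f_t(Q)=y_t,\qquad
 \sum_{Q\in\mathcal P_t:\,v\in Q}f_t(Q)\le x_v,\qquad
 c(P)\le B,\qquad \ell(P)\le L_t.
\]
We write $y(A)=\sum_{t\in A}y_t$ and call $y(S)$ the \emph{mass} of the routing.
Observe that we may drop terminals from a routing. For $\gamma\ge1$, we may also
multiply each flow $f_t$ by its own factor of at most $\gamma$, as long as the
values stay in $(0,1]$. Multiplying $x$ by $\gamma$ then gives a routing with
budget $\gamma B$.

\begin{lemma}\label{lem:lp}
In polynomial time we can compute a fractional routing of mass $k$ and budget
$B\le8\,\OPT$. It satisfies $\sum_t y_tL_t\le B$ for the buy-at-bulk problem,
and $L_t\le4D$ for all $t$ for the shallow-light problem.
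\end{lemma}

\begin{proof}
For $\beta>0$ consider the following linear system. Each $t\in R$ sends a flow
$f_t$ of value $y_t\in[0,1]$ to $r$ within the vertex capacities $x$, and
\[
 \sum_t y_t=k,\qquad \sum_v c_vx_v\le\beta,\qquad
 \sum_P f_t(P)c(P)\le\beta y_t\quad\text{for all }t.
\]
For the buy-at-bulk problem we add $\sum_t\sum_P f_t(P)\ell(P)\le\beta$. For the
shallow-light problem we add $\sum_P f_t(P)\ell(P)\le Dy_t$ for all $t$. The
system has polynomial size when written with flows on arcs, and a solution can
be decomposed into paths after removing cycles. An optimal solution of our
problem shows that the system is feasible for $\beta\ge\OPT$. We start with
$\beta$ equal to the smallest positive cost or length, which is at most $\OPT$,
and double it until the system is feasible. Then $\beta\le2\,\OPT$.

Let $S=\{t:y_t>0\}$, and let $L_t$ be four times the average path length
of~$f_t$. By Markov's inequality, the paths of cost more than $4\beta$ and those
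of length more than $L_t$ each carry at most a quarter of $f_t$. We delete them,
scale the remaining flow back to the value $y_t$, and double $x$. The result is
as claimed, with $B=4\beta$.
\qed
\end{proof}

\section{A Logarithmic Upper Bound}

In this section we round a fractional routing of mass $k$ to a solution. We
first describe the detour by which one terminal borrows the route of another.
We then use it in two different orders. Ordering by length bound lets us connect
all terminals of large value. Ordering by value lets us connect sufficiently
many of the others.

Fix an integer $2\le b\le k$ and let $J=\lceil\log_b k\rceil$. Note that
$bJ\ge2$ and $J=O(\log k)$. Given a fractional routing with budget $B$, we
define the \emph{scales}
\[
 w_j=b^jB/k\qquad\text{for the \emph{levels} }j=0,\dots,J.
\]

A terminal $t\in S$ is \emph{near} at level $j$ if some path in $\mathcal P_t$
costs at most $2w_j$. Since $w_J\ge B$, all terminals are near at level $J$.
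Suppose that $t$ is not near at level $j$, and read each $P\in\mathcal P_t$
starting from $t$. The \emph{stem} of $P$ is its longest initial segment of cost
at most $2w_j$, which contains $t$ because $c_t=0$. The \emph{gate} of $P$ is
the vertex that follows the stem. We call $P$ \emph{blocked} if its gate costs
at least $w_j$. The stem of a path that is not blocked costs more than~$w_j$,
since stem and gate together cost more than $2w_j$.

We call $t$ \emph{blocked} at level $j$ if its blocked paths carry at least half
of $f_t$, and \emph{free} otherwise. For a blocked terminal, let $Z_j(t)$ be the
set of gates of its blocked paths. By the capacity constraints,
\begin{equation}\label{eq:gates}
 \sum_{z\in Z_j(t)}x_z\ge y_t/2,\qquad\text{and}\qquad
 w_j\le c_z\le B\quad\text{for all }z\in Z_j(t).
\end{equation}
Moreover, $t$ is joined to each $z\in Z_j(t)$ by a path of length at most $L_t$
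whose vertices other than $z$ cost at most $2w_j$ in total.

The following lemma shows that every free terminal can reach one of a few
leaders by a cheap detour.

\begin{lemma}\label{lem:detour}
Given a fractional routing, a linear order on $S$, and a level $j$, we can
compute a set $N_j\subseteq S$ of \emph{leaders} with
\[
 w_j\,y(N_j)\le2B
\]
and the following property. Every terminal $t$ that is free at level $j$ has a
leader $p=p_j(t)\in N_j$ that equals or precedes $t$, and a $t$-$p$ walk of cost
at most $4w_j$ and length at most $L_t+L_p$.
\end{lemma}

\begin{proof}
For a free terminal $t$, let $X_t$ be the set of vertices on the stems of its
paths that are not blocked. These paths carry more than half of $f_t$, and each
of their stems costs more than $w_j$. Hence,
\begin{equation}\label{eq:region}
 \sum_{v\in X_t}c_vx_v
 \ \ge\ \sum_{v\in X_t}c_v\sum_{P\in\mathcal P_t:\,v\in P}f_t(P)
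 \ \ge\ w_jy_t/2 .
\end{equation}
We scan the free terminals in the given order. If $X_t$ is disjoint from the
sets of all earlier leaders, then $t$ becomes a leader, and its walk is trivial.
Otherwise $X_t$ shares a vertex $v$ with $X_p$ for an earlier leader $p$. The
walk of $t$ then follows a stem of $t$ up to $v$, and a stem of $p$ backwards
from $v$ to $p$. It has the stated cost and length. The sets $X_p$ of the
leaders are disjoint, so summing Inequality~\eqref{eq:region} over them gives
$w_jy(N_j)/2\le B$.
\qed
\end{proof}

We first deal with terminals that are fully routed.

\begin{lemma}\label{lem:full}
Given a fractional routing with budget $B$, $|S|\le16k$, and $y_t=1$ for all
$t\in S$, we can compute a set $U$ with $c(U)=O(b\log k)B$ and
$d_U(t)\le(4J+2)L_t$ for all $t\in S$.
\end{lemma}

\begin{proof}
There are at most $16kJ$ sets $Z_j(t)$, and $2x$ is a fractional hitting set for
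them by~\eqref{eq:gates}. The greedy algorithm for a covering problem with $q$
constraints finds a solution of cost at most $1+\ln q$ times the fractional
optimum~\cite{Chvatal}. It thus finds a set $Z$ that meets all of these sets and
has $c(Z)=O(\log k)B$.

We apply Lemma~\ref{lem:detour} at every level, ordering the terminals by
non-decreasing $L_t$. The \emph{anchor} $a_j(t)$ is defined as $r$ if $t$ is
near at level $j$, as $p_j(t)$ if $t$ is free, and as a vertex of $Z\cap Z_j(t)$
if $t$ is blocked. In each case there is a $t$-$a_j(t)$ walk $W_j(t)$ of length
at most $2L_t$ whose vertices outside $Z$ cost at most $4w_j$. Let $A_j$ be the
set of anchors at level $j$ other than $r$. Each of them is a leader in $N_j$ or
a vertex $z\in Z$ with $c_z\ge w_j$. As the scales grow geometrically,
\[
 \sum_{j<J}w_j|A_j|\ \le\ 2JB+2c(Z)\ =\ O(\log k)B .
\]

The set $U$ consists of $r$, $Z$, the walks $W_0(t)$ for all $t\in S$, and the
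following walks. For each $j<J$ and $a\in A_j$, we choose a terminal $u$ with
$a_j(u)=a$ and smallest $L_u$, and add $W_j(u)$ and $W_{j+1}(u)$. This joins $a$
to $a_{j+1}(u)$ by a walk of length at most $4L_u$, at an additional cost of at
most $8bw_j$. Therefore
\[
 c(U)\ \le\ c(Z)+16k\cdot4w_0+8b\sum_{j<J}w_j|A_j|\ =\ O(b\log k)B .
\]

We claim that $d_U(a_j(t))\le4(J-j)L_t$ for all $t$ and $j$. This is clear if
$a_j(t)=r$, and so in particular for $j=J$. Otherwise, the terminal $u$ chosen
for $a_j(t)$ has $L_u\le L_t$, and downward induction on $j$ gives
\[
 d_U(a_j(t))\le4L_u+d_U(a_{j+1}(u))\le4(J-j)L_u\le4(J-j)L_t .
\]
The lemma follows from the case $j=0$ by adding the length of $W_0(t)$.
\qed
\end{proof}

For arbitrary values we cannot afford to hit all sets $Z_j(t)$, or even to
connect all leaders. Instead, we give each terminal a prize and let groups of
terminals pay for their detours out of their prizes. A group that cannot pay is
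abandoned. The next lemma shows that enough groups reach the root.

\begin{lemma}\label{lem:potential}
Let $1\le m\le k$ be an integer, and consider a fractional routing with budget
$B$, mass $8m$, and $L_t\le L$ for all $t\in S$. Let $\lambda=12bJB/m$. We can
compute a set $U$ of vertices, each of cost at most $B$, and a set
$M\subseteq S$ such that
\[
 |M|\ge m,\qquad c(U)\le\lambda|M|,\qquad
 d_U(t)\le(2J+1)L\quad\text{for all }t\in M.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:detour} at every level, now ordering the terminals by
non-increasing value. Thus $y_{p_j(t)}\ge y_t$ whenever $t$ is free at
level~$j$. The \emph{level of a vertex} $z$ with $c_z\ge w_0$ is the largest
$j\le J-1$ with $w_j\le c_z$.

The algorithm maintains a collection of \emph{groups}. A group $C$ has a set
$M_C\subseteq S$ of \emph{members}, a vertex set $U_C\supseteq M_C$, a
\emph{head} $h_C\in S\cap U_C$, and a \emph{balance} $\pi_C$. The member sets of
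different groups are disjoint, but a head need not be a member. A group is
\emph{active} at some level, \emph{waiting} for a set of vertices, or
\emph{finished}. To \emph{merge} groups means to unite their member sets, unite
their vertex sets, and add their balances. Whenever a group with negative
balance is created, we delete it at once.

Initially, each $t\in S$ forms a group that is active at level $0$, with
head~$t$, member set and vertex set $\{t\}$, and balance $\lambda-4w_0$. For
$j=0,\dots,J$ we then perform a round with two steps.
\begin{enumerate}
\item Consider each group $C$ that is active at level $j$, and let $t=h_C$.
\begin{itemize}
\item If $t$ is near at level $j$, add a path of $\mathcal P_t$ of cost at most
$2w_j$ to $U_C$. The group is now finished.
\item If $t$ is blocked, the group starts to wait for $Z_j(t)$.
\item If $t$ is free, add the walk from $t$ to $p_j(t)$ to $U_C$.
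\end{itemize}
Afterwards, for each leader $p\in N_j$ to which some group has just walked,
merge all such groups. The new group has head $p$, is active at level $j+1$,
and has its balance reduced by $4w_{j+1}$.

\item Examine the vertices $z$ of level $j$ one at a time. Consider all groups
that are currently waiting for a set that contains $z$. If their total balance
is less than $10bJc_z$, \emph{reject} $z$. Otherwise, add to each of them the
path from its head to $z$ (its stem and gate from the round in which it started
to wait), and merge them. The head of the new group is one of their heads of
largest value. The new group is active at level $j+1$ and has its balance
reduced by $5bc_z$.
\end{enumerate}
In round $J$ all terminals are near and no vertex is examined, so no active
group remains. We let $U$ and $M$ be the unions of the vertex sets and of the
member sets of the finished groups. Every vertex of $U$ lies on a path of the
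routing and hence costs at most $B$.

We first bound distances and costs in terms of the balances. If a group $C$ is
active at level $j$, or has been waiting since round $j$, then
\begin{itemize}
\item every member is within distance $2jL$ of $h_C$ in $G[U_C]$, and
\item $\pi_C\le\lambda|M_C|-c(U_C)-4w_j$.
\end{itemize}
Both statements hold initially. A walk to a leader has length at most $2L$, and
so does a walk from one head to another through a gate $z$. This preserves the
first statement. For the second, the reserve of $4w_j$ pays for the walk to a
leader, or for the path to a gate without the gate itself. In Step~1 the new
reserve is deducted explicitly. In Step~2 the deduction covers both $z$ and the
new reserve, because $c_z+4w_{j+1}\le5bc_z$ for a vertex of level $j$. When a
group finishes, it adds one path of length at most $L$, which is paid by its
reserve. Hence $d_U(t)\le(2J+1)L$ for all $t\in M$, and the total balance $\Pi$
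of the finished groups satisfies
\begin{equation}\label{eq:balance}
 \Pi\ \le\ \lambda|M|-c(U).
\end{equation}

It remains to bound $\Pi$ from below. We use the potential function
\[
 \Phi=\sum_{C\text{ finished}}\pi_C\ +\sum_{C\text{ active or waiting}}
 y_{h_C}\pi_C .
\]
All its terms are non-negative, and deleting a group of negative balance only
increases it. Its initial value $\Phi_0$ is at least
$8m(\lambda-4w_0)\ge8m\lambda-32B$.

In Step~1, finishing a group cannot decrease $\Phi$ since all values are at
most~$1$, and a group that starts to wait keeps its term. If a collection
$\mathcal C$ of groups is merged at a leader $p$, then $y_p\ge y_{h_C}$ for all
$C\in\mathcal C$, and therefore
\[
 y_p\Bigl(\sum_{C\in\mathcal C}\pi_C-4w_{j+1}\Bigr)\ \ge\
 \sum_{C\in\mathcal C}y_{h_C}\pi_C-4w_{j+1}y_p .
\]
By Lemma~\ref{lem:detour}, Step~1 thus decreases $\Phi$ by at most
$4w_{j+1}y(N_j)\le8bB$ if $j<J$. In round $J$ it does not decrease $\Phi$ at
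all.

In Step~2, a merge deducts at most a fraction $1/(2J)$ of the total balance of
the merged groups, and the new head has the largest value among their heads. The
new term is therefore at least $1-1/(2J)$ times the sum of the terms it
replaces. Each group takes part in at most one merge during the step. So Step~2
leaves at least $1-1/(2J)$ times the previous value of $\Phi$. Since
$(1-1/(2J))^J\ge1/2$, at the end of the algorithm we have
\begin{equation}\label{eq:phi}
 \Phi\ \ge\ \Phi_0/2-8bJB\ \ge\ 4m\lambda-16B-8bJB .
\end{equation}

Finally, consider a group $C$ that is still waiting at the end, for a set
$Z_C=Z_j(h_C)$. By~\eqref{eq:gates}, every $z\in Z_C$ has level at least $j$, so
it was examined while $C$ was waiting. As $C$ was never merged, $z$ was
rejected. The balance of a group does not change while it waits. Hence, for
every vertex $z$, the groups that still wait for a set containing $z$ have total
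balance at most $10bJc_z$. Using~\eqref{eq:gates} once more, we get
\begin{equation}\label{eq:waiting}
 \sum_{C\text{ waiting}}y_{h_C}\pi_C
 \ \le\ 2\sum_z x_z\sum_{C\text{ waiting}:\,z\in Z_C}\pi_C
 \ \le\ 20bJ\sum_z c_zx_z\ \le\ 20bJB .
\end{equation}
Subtracting \eqref{eq:waiting} from \eqref{eq:phi}, and using $bJ\ge2$ and
$m\lambda=12bJB$, gives
\[
 \Pi\ \ge\ 4m\lambda-36bJB\ =\ m\lambda .
\]
Together with Inequality~\eqref{eq:balance}, this yields $|M|\ge m$ and
$c(U)\le\lambda|M|$.
\qed
\end{proof}

The set $M$ may be much larger than $m$, and then $U$ may be too expensive. The
following lemma cuts out a part of the right size by a standard splitting of
trees.

\begin{lemma}\label{lem:trim}
Under the assumptions of Lemma~\ref{lem:potential}, we can compute a set $U'$
and a set $K'\subseteq S$ of exactly $m$ terminals such that $c(U')\le37bJB$ and
$d_{U'}(t)\le(4J+3)L$ for all $t\in K'$.
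\end{lemma}

\begin{proof}
Take $U$ and $M$ from Lemma~\ref{lem:potential}, and a shortest-path tree rooted
at $r$ in the component of $G[U]$ that contains $r$. While at least $m$
terminals of $M$ remain in the tree, choose a lowest vertex $v$ that has at
least $m$ of them strictly below it. The subtree of each child of $v$ contains
at most $m$ of them. We can thus select some of these subtrees that together
contain at least $m$ and fewer than $2m$ terminals of $M$. We call their union a
\emph{piece} with \emph{top} $v$ and remove it from the tree, keeping $v$.

This produces $q\ge1$ disjoint pieces, and $|M|<2mq+m\le3mq$. Some piece
therefore costs at most $\lambda|M|/q\le3m\lambda=36bJB$. Let $K'$ consist of
$m$ terminals of $M$ in this piece, and fix $u\in K'$. Let $U'$ consist of the
piece, its top, and one path of $\mathcal P_u$. The top and the path each cost
at most $B$, so $c(U')\le37bJB$. Every terminal of $K'$ is within distance
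$(2J+1)L$ of the top in $G[U']$. It can reach the root through the top and $u$
by a walk of length at most $2(2J+1)L+L$.
\qed
\end{proof}

Lemma~\ref{lem:trim} needs more mass than the number of terminals it delivers,
and it needs a common length bound. We obtain both by first rounding up the
large values.

\begin{theorem}\label{thm:rounding}
Given a fractional routing of mass $k$ and budget $B$, and an integer
$2\le b\le k$, we can compute in deterministic polynomial time a solution
$(U,K)$ with $c(U)=O(b\log k)B$ such that, for $J=\lceil\log_bk\rceil$,
\[
 \max_{t\in K}d_U(t)\le(4J+3)\max_{t\in S}L_t
 \qquad\text{and}\qquad
 \sum_{t\in K}d_U(t)\le18(4J+3)\sum_{t\in S}y_tL_t .
\]
\end{theorem}

\begin{proof}
Let $\Lambda=\sum_t y_tL_t$ and $S_1=\{t\in S:y_t\ge1/16\}$. Then
$|S_1|\le16k$ and $\sum_{t\in S_1}L_t\le16\Lambda$. Raising all values in $S_1$
to $1$ gives a routing on $S_1$ with budget $16B$. Lemma~\ref{lem:full} connects
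these terminals at cost $O(b\log k)B$, each within distance $(4J+2)L_t$. The sum
of their distances is at most $16(4J+2)\Lambda$. If $|S_1|\ge k$, we let $K$
consist of any $k$ of them and are done.

Otherwise, let $m=k-|S_1|$. As no value exceeds $1$, we have
$y(S\setminus S_1)\ge m$. Define
\[
 L=\min\Bigl\{\max_{t\in S}L_t,\ 2\Lambda/m\Bigr\}
 \qquad\text{and}\qquad
 S_2=\{t\in S\setminus S_1:L_t\le L\}.
\]
The terminals with $L_t>2\Lambda/m$ have total value at most $m/2$, so
$y(S_2)\ge m/2$. We multiply the flows of $S_2$ by $8m/y(S_2)\le16$. Their
values stay below $1$, and we obtain a routing on $S_2$ with mass $8m$ and
budget $16B$. Lemma~\ref{lem:trim} connects a set $K'\subseteq S_2$ of $m$
terminals at cost $O(bJ)B$, each within distance $(4J+3)L$. The sum of their
distances is at most $2(4J+3)\Lambda$.

We return $K=S_1\cup K'$, which has $k$ elements, together with the union of the
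two vertex sets. Taking the union cannot increase any distance, so all claimed
bounds hold. Every step above is deterministic and runs in polynomial time.
\qed
\end{proof}

Applying Theorem~\ref{thm:rounding} to the routing of Lemma~\ref{lem:lp} gives
our two algorithms. For the first we take $b=2$.

\begin{corollary}\label{cor:bab}
The buy-at-bulk $k$-Steiner tree problem, with costs and lengths on edges and
vertices, has a deterministic polynomial-time $O(\log k)$-approximation.
\end{corollary}

\begin{corollary}\label{cor:sl}
For every integer $2\le b\le k$, the shallow-light $k$-Steiner tree problem,
with costs and lengths on edges and vertices, has a deterministic
polynomial-time $(O(b\log k),O(\log_b k))$-approximation. In particular, it has
an $(O(\log k),O(\log k))$-approximation.
\end{corollary}

\section{Tightness for Vertex Costs}

With costs on the vertices, the ratio of Corollary~\ref{cor:bab} cannot be
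improved by more than a constant factor. The lower bound is the well-known
reduction from set cover to vertex-weighted Steiner trees (see~\cite{KR}), which
we recall for completeness.

\begin{theorem}
Unless $\mathrm P=\mathrm{NP}$, the best ratio achievable in polynomial time for
the buy-at-bulk $k$-Steiner tree problem with vertex costs is $\Theta(\log k)$.
The same holds for the cost factor of the shallow-light $k$-Steiner tree problem
with vertex costs when the distance bound may be exceeded by a factor
$C\log k$, for any sufficiently large constant $C$.
\end{theorem}

\begin{proof}
The upper bounds are Corollaries~\ref{cor:bab} and~\ref{cor:sl}. Consider a set
cover instance with $k$ elements. We create a terminal of cost zero for every
element. For every set we create a vertex of cost one, adjacent to the root and
to the terminals of its elements. All lengths are zero, and $D=0$. All $k$
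terminals have to be connected, and this is achieved if and only if the chosen
set vertices form a cover. In both problems the objective is the size of this
cover. Dinur and Steurer~\cite{DS} showed that, for every $\epsilon>0$, it is
NP-hard to approximate set cover on $k$ elements within $(1-\epsilon)\ln k$.
\qed
\end{proof}

\section{Conclusions}

We showed that choosing $k$ terminals in single-sink network design with costs
and lengths admits a logarithmic approximation, just as connecting all of them
does. For buy-at-bulk $k$-Steiner trees this lowers the ratio from
$O(\log^3 n)$ to $O(\log k)$, which is optimal with vertex costs. For
shallow-light $k$-Steiner trees it gives logarithmic factors in both criteria.

Our results do not determine the best ratio when only edges have costs, and we
do not claim that the distance factor in Corollary~\ref{cor:sl} is optimal. It
would also be interesting to allow each terminal its own demand, which
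multiplies its distance in the objective. The terminals of small value would
then no longer share a length bound, and a terminal would need a leader that has
both a larger value and a smaller length bound. Lemma~\ref{lem:detour} provides
only one of these properties at a time.

\end{document}
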